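\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{On covariance expansions in arbitrary dimension\\ and their exact range of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Papathanasiou-type covariance expansions of Ernst, Reinert and Swan to arbitrary distributions in any dimension, and we determine when the infinite expansions converge. With ordinary derivatives or differences, and whatever the target, the terms are generalized moments of a positive measure on the integers $m(m+1)$ whose mass at $0$ is the variance. This yields a necessary and sufficient condition for convergence, a description of the radius of convergence by analytic continuation to ellipses, and all the distribution-free linear inequalities between the variance and the terms. We also show that the expansion can be resummed on every quasi-analytic Denjoy--Carleman class, and that no expansion in squared derivatives converges on a class which is not quasi-analytic.
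\end{abstract}

\section{Introduction}

For $Z\sim\mathcal N(0,1)$ and smooth $f$, the partial sums of the series
\begin{equation}\label{eq:gauss}
\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,\E\big[f^{(k)}(Z)^2\big]
\end{equation}
lie alternately above and below $\Var[f(Z)]$, see \cite{Pa88,HK95}. The first of them is Chernoff's bound \cite{C81}. Papathanasiou \cite{Pa88} obtained such bounds for general densities on the line from an identity of Mohr and Noll \cite{MN52}, and integer-valued targets are treated in \cite{APP07}. The most general univariate result is due to Ernst, Reinert and Swan \cite{ERS}.

\medskip
\noindent\textbf{Notation:} We write $\Delta^0$ for the derivative and $\Delta^{1},\Delta^{-1}$ for the forward and backward differences. Throughout, $X_1,X_2$ are independent copies of $X$. On $\R^d$ we put $V=X_2-X_1$ and $\partial_v=v\cdot\nabla$.

\begin{thm}[{\cite[Theorem 2.5]{ERS}}, scalar form]\label{thm:ERS}
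Let $X$ have a Lebesgue density or a mass function supported on an interval of $\R$ or $\Z$. Take all $\ell_k=0$ in the first case and $\ell_k\in\{-1,1\}$ in the second. Given test functions $h_k$ with $\Delta^{-\ell_k}h_k>0$, set $f_0=f$ and $f_k=\Delta^{-\ell_k}f_{k-1}/\Delta^{-\ell_k}h_k$. When the expectations exist,
\begin{equation}\label{eq:exp}
\Var[f(X)]=\sum_{k=1}^n(-1)^{k-1}T_k+(-1)^nR_n,
\end{equation}
where $R_n\ge0$ and $T_k=\E[(\Delta^{-\ell_k}f_{k-1}(X))^2\,\Gamma_k(X)/\Delta^{-\ell_k}h_k(X)]$ for explicit weights $\Gamma_k\ge0$ which do not depend on $f$.
\end{thm}

This theorem is confined to one dimension, and it gives an infinite expansion only under the assumption $R_n\to0$ \cite[Remark 2.6]{ERS}. More is known for targets with special structure. Multivariate expansions exist for Gaussian and Poisson measures \cite{HP95}, for infinitely divisible laws \cite{HPS98}, in semigroup settings \cite{Le95} and for product measures \cite{DH24}. For general multivariate densities, a first order bound follows from moment maps \cite{Fa19}. Within the Pearson and Ord families, the terms can be diagonalized in the orthogonal polynomials of the target, which leads to sharper bounds \cite{Af13,AP14,ABP}. To our knowledge, neither multivariate expansions of all orders nor a description of the range of convergence are available for general targets.

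\medskip
We provide both. In its simplest form, our expansion says that \eqref{eq:exp} holds for \emph{every} random vector $X$ in $\R^d$, with $R_n\ge0$ and
\begin{equation}\label{eq:Tk}
T_k=\frac1{(2k)!}\,\E\Big[\big(\partial_V^kf(X_1+\xi_kV)\big)^2\Big],
\end{equation}
as long as these terms are finite. Here $\xi_k\sim\mathrm{Beta}(k,k)$ is independent of $(X_1,X_2)$. For $d=1$ these are Papathanasiou's terms. The extension itself is short: we apply the one-dimensional identity along a path from $X_1$ to $X_2$. Its main benefit is that the target disappears from the computation on each path, so that Legendre polynomials diagonalize the terms for all targets at once. The consequences are as follows.
\begin{enumerate}
\item Convergence is equivalent to an explicit decay condition on Legendre coefficients, for continuous and lattice expansions (Theorem \ref{thm:crit}).
\item If the support of $X$ has convex hull $[-1,1]$, the threshold for convergence is holomorphy of $f$ in the ellipse $x^2/2+y^2<1$, whatever the law of $X$. If $X$ is real and unbounded, convergence forces $f$ to be entire (Corollary \ref{cor:ellipse}).
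\item The alternating bounds belong to a larger family of inequalities, which is complete (Theorem \ref{thm:ineq}). For instance $\Var[f(X)]\le T_1-T_2^2/(T_2+3T_3)$.
\item Changing the numerical coefficients restores convergence on any quasi-analytic class, with no assumption on $X$. On the other Denjoy--Carleman classes this is impossible, whichever weights are used (Theorem \ref{thm:DC}).
\end{enumerate}

Section \ref{sec:exp} contains the general expansion, which includes Theorem \ref{thm:ERS}. Section \ref{sec:conv} is devoted to the four points above and ends with examples. The proofs are collected in the Appendix.

\section{Matrix-covariance expansions along paths}\label{sec:exp}

Paths will be of two types. For a \emph{continuous} path we set $N=1$ and $I_k=[0,1]$ for all $k\ge0$; then $D$ is the derivative and $\mathrm dt$ is Lebesgue measure. For a \emph{discrete} path with $N$ steps we set $I_k=\{0,\dots,N-k\}$; then $D$ is the forward difference and $\mathrm dt$ is counting measure. In both cases we are given positive integrable functions $w_k$ on $I_k$, $k\ge1$. They play the role of the $\Delta^{-\ell_k}h_k$.

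\subsection{An identity on a single path}

Let $A_1=B_1=1$ and
\[
A_{k+1}(t)=\int_{I_k\cap[0,t]}A_kw_k\dd s,\qquad
B_{k+1}(t)=\int_{I_k\cap(t,N]}B_kw_k\dd s,\qquad
\gamma_k=A_{k+1}B_k+A_kB_{k+1}.
\]
For $g:I_0\to\R$ put $g_0=g$ and $g_k=Dg_{k-1}/w_k$ on $I_k$. We call $g$ \emph{regular of order $n$} if the path is discrete or if $g_0,\dots,g_{n-1}$ are absolutely continuous. Define $r_0(g)=(g(N)-g(0))^2$ and, for $k\ge1$,
\begin{align*}
J_k(g)&=\int_{I_k}(Dg_{k-1})^2\,\frac{\gamma_k}{w_k}\dd t,\\
r_k(g)&=\iint_{s,t\in I_k,\ s<t}\big(g_k(t)-g_k(s)\big)^2A_k(s)B_k(t)\,w_k(s)w_k(t)\dd s\dd t .
\end{align*}

\begin{lma}\label{lma:path}
If $g$ is regular of order $k\ge1$, then $r_{k-1}(g)+r_k(g)=J_k(g)$ in $[0,\infty]$.
\end{lma}

The lemma is a reformulation of known identities. For $w_k\equiv1$ it is due to \cite{MN52} in the continuous case and to \cite{APP07} in the discrete case. For general $w_k$ it is the induction step of \cite{ERS}, read conditionally on $(X_1,X_2)$.

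\subsection{Papathanasiou-type expansion for arbitrary targets}

\noindent\textbf{Assumption A.} $X$ takes values in a measurable space $\mathcal X$. To each pair $(x,y)$ are attached, in a jointly measurable way, a path $c_{xy}:I_0\to\mathcal X$ with endpoints $x$ and $y$ (in either order) and functions $w_k=w_k^{xy}$ as above.

\medskip
One may use segments in a separable Banach space, geodesics on a manifold or paths in a graph. For measurable $f:\mathcal X\to\R$ we set
\[
G=f\circ c_{X_1X_2},\qquad T_k=\tfrac12\E[J_k(G)],\qquad R_k=\tfrac12\E[r_k(G)].
\]

\begin{thm}\label{thm:main}
Under Assumption A, suppose that $G$ is almost surely regular of order $n$ and that $T_1,\dots,T_n$ are finite. Then $f(X)$ is square integrable and \eqref{eq:exp} holds with $0\le R_n\le T_n$. If the hypotheses hold for all $n$, then
\begin{equation}\label{eq:inf}
\Var[f(X)]=\sum_{k=1}^\infty(-1)^{k-1}T_k
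\end{equation}
if and only if $T_k\to0$. The same statements hold for $\mathrm{Cov}[\mathbf f(X)]$ with $\mathbf f:\mathcal X\to\R^r$, when squares are replaced by outer products and inequalities are read in the positive semidefinite order.
\end{thm}

For $n=1$ this is the path argument commonly used for Poincar\'e inequalities, see \cite{DS91}.

\begin{rmk}\label{rmk:recover}
Theorem \ref{thm:ERS} corresponds to increasing paths. For $x<y$ in $\R$, take $c(t)=x+t(y-x)$ and $w_k=(h_k\circ c)'$. For $x<y$ in $\Z$, take $c(t)=x+t$ and $w_k(t)=\Delta^{-\ell_k}h_k(x+t+\mathbf a_k)$, where $\mathbf a_k=\#\{i\le k:\ell_i=1\}$; then $g_k(t)=f_k(x+t+\mathbf a_k)$. Unfolding $A_k$ and $B_k$ gives the nested integrals and sums of \cite{ERS}.
\end{rmk}

\begin{cor}\label{cor:Rd}
Let $X$ be any random vector in $\R^d$, and let $f$ be of class $C^n$ on a convex set containing its support. If the terms \eqref{eq:Tk} are finite for $k\le n$, then \eqref{eq:exp} holds with $0\le R_n\le T_n$. If moreover $\E|X|^{2k}<\infty$ and $X$ has a density $p$ with $\{p>0\}$ convex, then $T_k=\E\langle\Gamma_k(X)\nabla^kf(X),\nabla^kf(X)\rangle$, with the positive semidefinite weights
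\[
\Gamma_k(x)=\frac1{(2k)!\,p(x)}\,\E\int_{\R^d}v^{\otimes k}(v^{\otimes k})^{\top}\,p(x-\xi_kv)\,p\big(x+(1-\xi_k)v\big)\dd v .
\]
\end{cor}

For Gaussian $X$ and $d\ge2$ these weights differ from those of \cite{HP95}, which exploit independence. We make no claim about their dependence on the dimension.

When the test functions are unrestricted, the remainders can behave arbitrarily.

\begin{prop}\label{prop:free}
Let $X$ be real and non-degenerate, and let $(\rho_n)_{n\ge0}$ be any positive sequence. There are a smooth bounded $f$ and smooth $h_k$ with $h_k'>0$ such that, for the continuous paths of Remark \ref{rmk:recover}, $R_n=\rho_n$ for all $n\ge0$.
\end{prop}

For the standard test functions the situation is much more rigid, as we now show.

\section{About the convergence in Theorem \ref{thm:main}}\label{sec:conv}

\noindent\textbf{Assumption B.} In addition to Assumption A, $w_k\equiv1$ for all $k$, and $G$ is almost surely of class $C^\infty$ when the path is continuous.

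\medskip
This assumption is in force throughout the section; class $C^n$ suffices for statements which only involve $T_1,\dots,T_n$. It covers \eqref{eq:Tk}, and the lattice case of Theorem \ref{thm:ERS} with $h_k=\mathrm{Id}$ and arbitrary $(\ell_k)$. It also covers the continuous case with $h_k=h$ for all $k$, upon replacing $X$ by $h(X)$ and $f$ by $f\circ h^{-1}$. We state the results for scalar $f$. Linear inequalities pass to matrices through the functions $a^{\top}\mathbf f$, and a matrix expansion converges exactly when its diagonal entries do.

\subsection{General considerations}

Let $\varphi_0=1,\varphi_1,\dots$ be the orthonormal polynomials of the uniform distribution on $I_1$. On $[0,1]$ they are $\varphi_m(t)=\sqrt{2m+1}\,P_m(2t-1)$, with $P_m$ the Legendre polynomials. On a discrete path we set $\varphi_m=0$ for $m\ge N$. Define
\[
c_m(g)=\int_{I_1}\varphi_m\,Dg\dd t,\qquad \nu_m=\tfrac12\E\big[c_m(G)^2\big],
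\]
as well as
\[
\lambda_m=m(m+1),\qquad K_j(\lambda)=\frac{1}{j!(j+1)!}\prod_{i=0}^{j-1}(\lambda-\lambda_i).
\]
Since $\lambda_m-\lambda_i=(m-i)(m+i+1)$, we have
\begin{equation}\label{eq:K}
(j+1)K_j(\lambda_m)=\binom{2j}{j}\binom{m+j}{2j}=\binom mj\binom{m+j}{j}.
\end{equation}

\begin{thm}\label{thm:spec}
We have $\Var[f(X)]=\nu_0$ and, for all $k\ge1$,
\begin{equation}\label{eq:spec}
T_k=\sum_{m\ge0}\nu_m\,K_{k-1}(\lambda_m)\quad\text{in }[0,\infty].
\end{equation}
\end{thm}

On a single interval the underlying Parseval computation is classical, see \cite{ELW02}. Formulas of this shape are known for Pearson and Ord targets \cite{Af13,AP14,ABP}, with coefficients which depend on the target. In \eqref{eq:spec} the nodes $\lambda_m$ and the polynomials $K_j$ are the same for all targets, in all dimensions and for both types of path.

\begin{thm}\label{thm:crit}
Suppose that all $T_k$ are finite. Then the infinite expansion \eqref{eq:inf} holds if and only if
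\begin{equation}\label{eq:crit}
\lim_{n\to\infty}\ \frac1{n^2}\sum_{n\le m\le n+\sqrt n}(1+\sqrt2)^{2m}\,\nu_m=0 .
\end{equation}
\end{thm}

\subsection{Connection with analytic continuation}

For $x<y$ and $b>0$ consider the ellipse
\[
\mathcal E_b(x,y)=\big\{z\in\C:\ |z-x|+|z-y|<\sqrt{1+b^2}\,(y-x)\big\}.
\]
Let $(U_1,U_2,U_3)$ be uniform on the unit sphere of $\R^3$, independently of $(X_1,X_2)$. Then $\zeta_b=\frac12(1+\sqrt{1+b^2}\,U_1+\mathrm ibU_2)$ is a random point of $\mathcal E_b(0,1)$.

\begin{thm}\label{thm:ana}
Suppose that the paths are continuous. For every $b>0$,
\begin{equation}\label{eq:ana}
\sum_{k\ge1}k\,b^{2k-2}\,T_k=\tfrac12\E\big[|G'(\zeta_b)|^2\big],
\end{equation}
where the right side is read as $+\infty$ unless $G$ almost surely extends holomorphically to $\mathcal E_b(0,1)$.
\end{thm}

The proof uses the orthogonality of Legendre polynomials over an ellipse, due to Akemann, Nagao, Parra and Vernizzi \cite{ANPV}.

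\begin{cor}\label{cor:ellipse}
Let $X$ be real and non-degenerate, let $S$ be the convex hull of its support, let $f\in C^\infty(S)$, and let $T_k$ be given by \eqref{eq:Tk}.
\begin{enumerate}
\item Suppose that $S=[x_-,x_+]$ is bounded. Let $b(f)$ be the supremum of the $b$ such that $f$ extends holomorphically to $\mathcal E_b(x_-,x_+)$, with $b(f)=0$ if there is none. Then
\[
\limsup_{k\to\infty}T_k^{1/k}=b(f)^{-2}.
\]
In particular \eqref{eq:inf} holds if $b(f)>1$, and the series diverges if $b(f)<1$.
\item Suppose that $S$ is unbounded and all $T_k$ are finite. If $\limsup T_k^{1/k}<\infty$, in particular if \eqref{eq:inf} holds, then $f$ is the restriction of an entire function.
\end{enumerate}
\end{cor}

The boundary case $b(f)=1$ is decided by \eqref{eq:crit}.

\begin{rmk}\label{rmk:unique}
For bounded $S$, divergence cannot be avoided by using another sequence of weights. Suppose that $\Var[f(X)]=\sum_k\int(f^{(k)})^2\dd W_k$ for all polynomials $f$, where the $W_k$ are finite signed measures on $S$. By polarization, the identity for $\mathrm{Cov}[X^n,f(X)]$ determines $\int f^{(n)}\dd W_n$ from $W_1,\dots,W_{n-1}$. Hence it determines $W_n$, and the weights are unique.
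\end{rmk}

\subsection{Handpicking the coefficients}

By Remark \ref{rmk:unique}, going further requires coefficients which depend on the order of truncation. For a polynomial $q=\sum_{k=1}^na_kK_{k-1}$ we write $T[q]=\sum_{k=1}^na_kT_k$.

\begin{thm}\label{thm:ineq}
Suppose that $T_1,\dots,T_n$ are finite. For every real $a_0$ and every polynomial $q$ of degree less than $n$,
\begin{equation}\label{eq:ineq}
a_0\Var[f(X)]\le T[q]\qquad\text{whenever } q(0)\ge a_0\text{ and }q(\lambda_m)\ge0\text{ for all }m\ge1 .
\end{equation}
Conversely, every point of $\R^{n+1}$ which satisfies all these inequalities is a limit of vectors $(\Var[f(X)],T_1,\dots,T_n)$, with $T_k$ as in \eqref{eq:Tk}, $X$ beta distributed and $f$ a polynomial.
\end{thm}

Since $\lambda_1\cdots\lambda_j=j!(j+1)!$, induction gives $\sum_{j<n}(-1)^jK_j(\lambda)=\prod_{i=1}^{n-1}(1-\lambda/\lambda_i)$. The alternating bounds thus correspond to placing the zeros of $q$ at the first nodes. Moving the zeros is the device used to sharpen Bonferroni's inequalities in \cite{DS67,Pr88}. At order three it gives the following.

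\begin{cor}\label{cor:three}
If $T_1,T_2,T_3$ are finite and $T_2>0$, then for every integer $r\ge2$,
\[
\Var[f(X)]\le T_1-\frac{4\,T_2}{r^2}+\frac{12\,T_3}{r^2(r^2-1)},
\qquad\text{and}\qquad
\Var[f(X)]\le T_1-\frac{T_2^2}{T_2+3T_3}.
\]
\end{cor}

The choice $r=2$ is the known bound $T_1-T_2+T_3$. The choice $r=3$ is strictly better as soon as $T_3>2T_2/3$, and the last bound is always strictly below $T_1$.

For $n\ge2$, let $\overline S_n$ be the infimum of $T[q]$ over all $q$ of degree less than $n$ with $q(0)=1$ and $q(\lambda_m)\ge0$ for $m\ge1$. Let $\underline S_n$ be the supremum over those with $q(0)=1$ and $q(\lambda_m)\le0$ for $m\ge1$. Both are functions of $T_1,\dots,T_n$ alone, and $\underline S_n\le\Var[f(X)]\le\overline S_n$.

\begin{thm}\label{thm:sum}
Suppose that all $T_k$ are finite.
\begin{enumerate}
\item If $\limsup T_k^{1/k}<\infty$, then
$\displaystyle\Var[f(X)]=\lim_{\delta\downarrow0}\sum_{k\ge1}(-1)^{k-1}k^{-\delta k}\,T_k$.
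\item If $\sum_{j\ge1}j^{-1}T_{j+1}^{-1/(2j)}=\infty$, then $\underline S_n\uparrow\Var[f(X)]$ and $\overline S_n\downarrow\Var[f(X)]$.
\end{enumerate}
\end{thm}

One might hope for a resummation which works for all smooth $f$. None exists, and the exact limit is the same for all non-degenerate targets. Let $M=(M_k)_{k\ge0}$ be positive and log-convex with $M_0=1$. The Denjoy--Carleman class $C\{M\}$ consists of the $f\in C^\infty(\R^d)$ for which there are $a,b>0$ with
\begin{equation}\label{eq:class}
|\partial_v^kf(x)|\le a\,b^kM_k|v|^k\qquad\text{for all }k\ge0\text{ and }x,v\in\R^d .
\end{equation}
Let $T_k^{[n]}$ denote \eqref{eq:Tk} with the expectation restricted to the event $\{|V|\le n\}$. If $X$ is bounded, then $T_k^{[n]}=T_k$ for all $k$ once $n$ is large.

\begin{thm}\label{thm:DC}
\begin{enumerate}
\item If $\sum_{k\ge1}M_k^{-1/k}=\infty$, there are integers $k_n$ and real numbers $a_{n,k}$, depending only on $M$, such that for every $d$, every random vector $X$ in $\R^d$ and every $f\in C\{M\}$,
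\[
\Var[f(X)]=\lim_{n\to\infty}\sum_{k=1}^{k_n}a_{n,k}\,T_k^{[n]} .
\]
Each of these sums is a lower bound on the variance.
\item If $\sum_{k\ge1}M_k^{-1/k}<\infty$, then for every non-degenerate $X$ there are $u,v\in C\{M\}$ with disjoint supports such that $\Var[(u+v)(X)]\ne\Var[(u-v)(X)]$.
\end{enumerate}
\end{thm}

In the second case $u+v$ and $u-v$ agree up to sign near every point. They therefore have the same terms $T_k$ for every choice of weights and test functions, and no procedure based on such terms can recover both variances.

\subsection{Illustrations}

\begin{exm}[Runge's function]
Let $f(x)=1/(c^2+x^2)$ with $c>0$. Let $X$ have any law whose support has convex hull $[-1,1]$, for instance a uniform, two-point or Cantor law. The poles $\pm\mathrm ic$ give $b(f)=c$. Hence \eqref{eq:inf} holds for $c>1$ and fails for $c<1$, while Theorem \ref{thm:sum} recovers the variance for every $c$. If $X$ is unbounded and has all moments, then all terms are finite and the series diverges for every $c$. This applies in particular to \eqref{eq:gauss}.
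\end{exm}

\begin{exm}[Trigonometric functions]
For $\mathbf f(x)=(\cos(s\cdot x),\sin(s\cdot x))$, the matrix $T_k$ has trace $\E[(s\cdot V)^{2k}]/(2k)!$. For the standard Laplace law, $\E e^{sV}=(1-s^2)^{-2}$ near $0$, so this trace is $(k+1)s^{2k}$. The expansion converges exactly when $|s|<1$, and Theorem \ref{thm:sum} applies for all $s$.
\end{exm}

\begin{thebibliography}{99}\small
\bibitem{Af13} G. Afendras. Unified extension of variance bounds for integrated Pearson family. \emph{Ann. Inst. Statist. Math.} 65 (2013).
\bibitem{ABP} G. Afendras, N. Balakrishnan, N. Papadatos. Orthogonal polynomials in the cumulative Ord family and its application to variance bounds. arXiv:1408.1849.
\bibitem{AP14} G. Afendras, N. Papadatos. Strengthened Chernoff-type variance bounds. \emph{Bernoulli} 20 (2014).
\bibitem{APP07} G. Afendras, N. Papadatos, V. Papathanasiou. The discrete Mohr and Noll inequality with applications to variance bounds. \emph{Sankhy\=a} 69 (2007).
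\bibitem{ANPV} G. Akemann, T. Nagao, I. Parra, G. Vernizzi. Gegenbauer and other planar orthogonal polynomials on an ellipse in the complex plane. \emph{Constr. Approx.} 53 (2021); arXiv:1905.02397.
\bibitem{Ak65} N. I. Akhiezer. \emph{The Classical Moment Problem}. Hafner, 1965.
\bibitem{C81} H. Chernoff. A note on an inequality involving the normal distribution. \emph{Ann. Probab.} 9 (1981).
\bibitem{DS67} D. A. Dawson, D. Sankoff. An inequality for probabilities. \emph{Proc. Amer. Math. Soc.} 18 (1967).
\bibitem{DH24} C. Deslandes, C. Houdr\'e. Variance bounds: some old and some new. arXiv:2401.03063.
\bibitem{DS91} P. Diaconis, D. Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{ERS} M. Ernst, G. Reinert, Y. Swan. On infinite covariance expansions. arXiv:1906.08376, whose numbering we follow. Journal version: \emph{ALEA} 19 (2022), 1827--1849.
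\bibitem{ELW02} W. N. Everitt, L. L. Littlejohn, R. Wellman. Legendre polynomials, Legendre--Stirling numbers, and the left-definite spectral analysis of the Legendre differential expression. \emph{J. Comput. Appl. Math.} 148 (2002).
\bibitem{Fa19} M. Fathi. Stein kernels and moment maps. \emph{Ann. Probab.} 47 (2019).
\bibitem{Ha49} G. H. Hardy. \emph{Divergent Series}. Oxford University Press, 1949.
\bibitem{HK95} C. Houdr\'e, A. Kagan. Variance inequalities for functions of Gaussian variables. \emph{J. Theoret. Probab.} 8 (1995).
\bibitem{HP95} C. Houdr\'e, V. P\'erez-Abreu. Covariance identities and inequalities for functionals on Wiener and Poisson spaces. \emph{Ann. Probab.} 23 (1995).
\bibitem{HPS98} C. Houdr\'e, V. P\'erez-Abreu, D. Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.} 4 (1998).
\bibitem{Le95} M. Ledoux. L'alg\`ebre de Lie des gradients it\'er\'es d'un g\'en\'erateur markovien. \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995).
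\bibitem{MN52} E. Mohr, W. Noll. Eine Bemerkung zur Schwarzschen Ungleichheit. \emph{Math. Nachr.} 7 (1952).
\bibitem{Pa88} V. Papathanasiou. Variance bounds by a generalization of the Cauchy--Schwarz inequality. \emph{Statist. Probab. Lett.} 7 (1988).
\bibitem{Pr88} A. Pr\'ekopa. Boole--Bonferroni inequalities and linear programming. \emph{Oper. Res.} 36 (1988).
\bibitem{Ru87} W. Rudin. \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.
\bibitem{Sz75} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., 1975.
\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lma:path}]
Put $\alpha_0=\delta_0$ and $\beta_0=\delta_N$. For $k\ge1$ put $\alpha_k=A_kw_k\dd t$ and $\beta_k=B_kw_k\dd t$ on $I_k$. Then, for all $k\ge1$,
\[
r_{k-1}(g)=\iint_{s<t}\big(g_{k-1}(t)-g_{k-1}(s)\big)^2\,\alpha_{k-1}(\mathrm ds)\,\beta_{k-1}(\mathrm dt).
\]
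Moreover $\alpha_{k-1}([0,u])=A_k(u)$ and $\beta_{k-1}((u,N])=B_k(u)$ for almost all $u\in I_k$.

For $s<t$ in $I_{k-1}$ we have $g_{k-1}(t)-g_{k-1}(s)=\int_{[s,t)}g_kw_k\dd u$. Lagrange's identity gives, in $[0,\infty]$,
\begin{align*}
\big(g_{k-1}(t)-g_{k-1}(s)\big)^2&+\iint_{s\le u<v<t}\big(g_k(v)-g_k(u)\big)^2w_k(u)w_k(v)\dd u\dd v\\
&=\iint_{[s,t)^2}g_k(u)^2w_k(u)w_k(v)\dd u\dd v .
\end{align*}
We integrate against $\alpha_{k-1}\otimes\beta_{k-1}$ and use Tonelli's theorem. For fixed $u,v$, the set $\{s\le u\wedge v,\ t>u\vee v\}$ has measure $A_k(u\wedge v)B_k(u\vee v)$. The left side therefore becomes $r_{k-1}(g)+r_k(g)$. The right side becomes $J_k(g)$, because splitting at $v=u$ gives
\[
\int_{I_k}A_k(u\wedge v)B_k(u\vee v)w_k(v)\dd v=A_{k+1}(u)B_k(u)+A_k(u)B_{k+1}(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lma:path} gives $R_{k-1}+R_k=T_k$ for $k\le n$, with all three quantities non-negative and hence finite. As $R_0=\frac12\E[(f(X_2)-f(X_1))^2]$ is finite, $f(X)$ is square integrable and $R_0=\Var[f(X)]$. Telescoping gives \eqref{eq:exp}. If $T_n\to0$ then $R_n\to0$, and conversely the terms of a convergent series tend to $0$. The matrix statement follows by applying the scalar one to $a^{\top}\mathbf f$ for all $a\in\R^r$.
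\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rd}]
Take $c_{xy}(t)=x+t(y-x)$ and $w_k\equiv1$. Then $A_{j+1}(t)=t^j/j!$ and $B_{j+1}(t)=(1-t)^j/j!$, so that
\[
\gamma_k(t)=\frac{(t(1-t))^{k-1}}{k!(k-1)!}.
\]
This is $2/(2k)!$ times the $\mathrm{Beta}(k,k)$ density. Since $G^{(k)}(t)=\partial_V^kf(X_1+tV)$, we obtain \eqref{eq:Tk}. The formula for $\Gamma_k$ follows from the substitution $x=x_1+\xi_k(x_2-x_1)$, $v=x_2-x_1$, which has Jacobian $1$. By convexity, $p(x)>0$ whenever $p(x_1)p(x_2)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
The $R_n$ are unchanged by an increasing smooth change of variable. Replacing $X$ by $\arctan X$, we may assume that $X$ is bounded. For positive numbers $\theta_k$ put $f_0(x)=\theta_0x$, $f_k(x)=e^{\theta_kx}$ and $h_k'=f_{k-1}'/f_k>0$. Choose $\theta_0$ so that $R_0=\rho_0$. Since $w_k=g_{k-1}'/g_k$,
\[
R_k=2\,\E\iint_{s<t}\sinh^2\Big(\frac{\theta_k|V|(t-s)}2\Big)A_k(s)B_k(t)\,g_{k-1}'(s)g_{k-1}'(t)\dd s\dd t .
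\]
The factors $A_k$, $B_k$ and $g'_{k-1}$ depend only on $\theta_0,\dots,\theta_{k-1}$. They are bounded, and positive on $(0,1)$ when $V\ne0$. Thus $R_k$ increases continuously from $0$ to $\infty$ with $\theta_k$, and we choose $\theta_k$ inductively so that $R_k=\rho_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
As $c_0(g)=g(N)-g(0)$, we have $\nu_0=\Var[f(X)]$. By Tonelli's theorem it remains to show that, on each path,
\begin{equation}\label{eq:pathspec}
J_{j+1}(g)=\sum_mc_m(g)^2K_j(\lambda_m),\qquad j\ge0.
\end{equation}
On a discrete path with $j\ge N$ both sides vanish, and we exclude this case. On a discrete path, induction gives $A_{j+1}(t)=\binom{t+j}{j}$ and $B_{j+1}(t)=\binom{N-1-t}{j}$. Hence, for both types of path,
\[
\gamma_{j+1}=\frac{N\varrho_j}{j!(j+1)!},\qquad
\varrho_j(t)=\begin{cases}(t(1-t))^j&\text{(continuous)},\\ \prod_{i=1}^j(t+i)(N-i-t)&\text{(discrete)}.\end{cases}
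\]
Let $\bar D$ be the derivative, respectively the backward difference, and let $L_jv=(-1)^j\bar D^j(\varrho_jD^jv)$. For $u=Dg$ or $u$ a polynomial, and $v$ a polynomial, $j$ integrations or summations by parts give
\begin{equation}\label{eq:ibp}
\int_{I_{j+1}}D^ju\,D^jv\,\varrho_j\dd t=\int_{I_1}u\,L_jv\dd t .
\end{equation}
There are no boundary terms. Indeed $\varrho_j$ vanishes to order $j$ at $0$ and $1$ in the continuous case, and it vanishes at $-j,\dots,-1$ and $N-j,\dots,N-1$ in the discrete case.

By \eqref{eq:ibp}, $L_j$ is symmetric on polynomials. It does not increase degrees, and it multiplies the leading coefficient of a polynomial of degree $m$ by
\[
\mu_{j,m}=(m+j)(m+j-1)\cdots(m-j+1)=j!(j+1)!\,K_j(\lambda_m).
\]
Therefore $L_j\varphi_m=\mu_{j,m}\varphi_m$. It follows that the $D^j\varphi_m$ with $m\ge j$ (and $m<N$ in the discrete case) are orthogonal in $L^2(I_{j+1},\varrho_j\dd t)$, with squared norms $N\mu_{j,m}$. They have degrees $0,1,2,\dots$, so they are complete. By \eqref{eq:ibp}, the inner product of $D^{j+1}g$ with $D^j\varphi_m$ is $\mu_{j,m}c_m(g)$. Parseval's identity now reads
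\[
\int_{I_{j+1}}(D^{j+1}g)^2\varrho_j\dd t=\frac1N\sum_m\mu_{j,m}c_m(g)^2,
\]
which is \eqref{eq:pathspec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By Theorem \ref{thm:main} we must show that \eqref{eq:crit} is equivalent to $T_k\to0$. Below, $c$ and $C$ denote positive absolute constants. Let $\kappa=(1+\sqrt2)^{-2}$, so that $(1-\kappa)^2=4\kappa$. Put $u_m=\kappa^{-m}\nu_m$ and
\[
\pi_j(m)=(1-\kappa)\,4^j\binom{m+j}{2j}\kappa^m=\binom{m+j}{2j}(1-\kappa)^{2j+1}\kappa^{m-j}.
\]
This is the law of $Y_j=j+\eta_1+\dots+\eta_{2j+1}$, where the $\eta_i$ are independent with $\mathbb P[\eta_i=l]=(1-\kappa)\kappa^l$ for $l\ge0$. We have $\E Y_j=\sqrt2\,j+(\sqrt2-1)/2$ and $\Var[Y_j]=(2j+1)/4$. By \eqref{eq:K}, \eqref{eq:spec} and Stirling's formula, for $j\ge1$,
\begin{equation}\label{eq:two}
c\,j^{-3/2}\sum_m\pi_j(m)u_m\le T_{j+1}\le C\,j^{-3/2}\sum_m\pi_j(m)u_m .
\end{equation}

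\emph{Necessity.} By the local central limit theorem, $\pi_j(m)\ge cj^{-1/2}$ when $|m-\sqrt2j|\le2\sqrt j$ and $j$ is large. For $j=\lfloor n/\sqrt2\rfloor$ and $n$ large, this range contains $[n,n+\sqrt n]$. So the expression in \eqref{eq:crit} is at most $CT_{j+1}$.

\emph{Sufficiency.} Split $Y_j-j$ into two independent sums of $j$ and $j+1$ terms. Each has point probabilities at most $Cj^{-1/2}$ and fourth central moment at most $Cj^2$. If $Y_j=m$, one of them is at distance at least $|m-\E Y_j|/2$ from its mean. Conditioning on that sum and using Markov's inequality, we get
\[
\pi_j(m)\le Cj^{-1/2}\big(1+|m-\sqrt2j|/\sqrt j\big)^{-4}.
\]
Let $\varepsilon_j$ be the supremum over $n\ge j$ of the expression in \eqref{eq:crit}. Only $m\ge j$ contribute to \eqref{eq:two}. For $i\in\Z$, consider the integers $m\ge j$ with $i\le(m-\sqrt2j)/\sqrt j<i+1$. If there are any, they lie in $[n,n+\sqrt n]$, where $n$ is the least of them, and $j\le n\le3j(1+|i|)$. The sum of $u_m$ over these integers is thus at most $9\varepsilon_jj^2(1+|i|)^2$. By \eqref{eq:two},
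\[
T_{j+1}\le C\varepsilon_j\sum_{i\in\Z}(1+|i|)^{-2},
\]
which tends to $0$ under \eqref{eq:crit}.
\end{proof}

We shall use two standard facts on Legendre polynomials \cite{Sz75}. First, in view of \eqref{eq:K},
\begin{equation}\label{eq:gen}
P_m(1+2z)=\sum_{j\ge0}\binom mj\binom{m+j}jz^j=\sum_{j\ge0}(j+1)K_j(\lambda_m)z^j .
\end{equation}
Second, $P_m$ is a convex combination of Chebyshev polynomials of degree at most $m$. Hence, for $s>0$ and all $z$ in the closed filled ellipse with foci $-1,0$ whose boundary passes through $s$,
\begin{equation}\label{eq:Pbound}
|P_m(1+2z)|\le P_m(1+2s)\le(\sqrt s+\sqrt{1+s})^{2m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ana}]
Fix $g\in C^\infty[0,1]$. Write $c_m=c_m(g)$, $p_m=\sqrt{2m+1}P_m$ and $u(z)=g'((1+z)/2)$, so that $u=\sum c_mp_m$ in $L^2[-1,1]$. By \eqref{eq:pathspec} and \eqref{eq:gen},
\[
\Phi(s):=\sum_{k\ge1}ks^{k-1}J_k(g)=\sum_mc_m^2P_m(1+2s),\qquad s>0 .
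\]
For $z=x+\mathrm iy$ let $\psi_s(z)=1-x^2/(1+s)-y^2/s$, and let $E_s=\{\psi_s>0\}$. When $s=b^2$, the point $2\zeta_b-1$ has density
\[
\omega_s=\frac{\psi_s^{-1/2}}{2\pi\sqrt{s(1+s)}}\quad\text{on }E_s=\mathcal E_b(-1,1),
\]
and $\omega_s=0$ elsewhere. The orthogonality relation of \cite[Section 3]{ANPV} states that
\[
\int p_m\overline{p_n}\,\omega_s\dd x\dd y=P_m(1+2s)\,\mathbb I[m=n].
\]

Suppose that $\Phi(s)<\infty$. Then $\sum c_mp_m$ converges in $L^2(\omega_s)$. Since $\omega_s$ is bounded below on $E_s$, the series converges locally uniformly there. Its sum is a holomorphic extension of $u$, and $\int|u|^2\omega_s=\Phi(s)$.

Conversely, suppose that $u$ is holomorphic in $E_s$ with $\int|u|^2\omega_s<\infty$. We show that $\Phi(s)<\infty$. Holomorphy gives $\limsup|c_m|^{1/m}\le(\sqrt s+\sqrt{1+s})^{-1}$ by \cite[Theorem 9.1.1]{Sz75}. So $\Phi(t)<\infty$ for $t<s$ by \eqref{eq:Pbound}, and then $\Phi(t)=\int|u|^2\omega_t$.

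Fix a non-real $z\in E_s$. The function $t\mapsto\psi_t(z)$ is increasing and concave, and it vanishes at some $\sigma\in(0,s)$. Thus $\psi_t(z)\ge\psi_s(z)(t-\sigma)/(s-\sigma)$ for $\sigma\le t\le s$. For $s/2\le t\le s$ this gives
\[
\omega_t(z)\le2\,\omega_s(z)\Big(\frac{s-\sigma}{t-\sigma}\Big)^{1/2}\mathbb I[t>\sigma].
\]
For $0<\delta<s/2$, the average of the right side over $t\in[s-\delta,s]$ is at most $4\omega_s(z)$. Consequently
\[
\Phi(s-\delta)\le\frac1\delta\int_{s-\delta}^s\Phi(t)\dd t\le4\int|u|^2\omega_s .
\]
Letting $\delta\downarrow0$ shows that $\Phi(s)<\infty$.

We have proved that $\Phi(b^2)=\E|g'(\zeta_b)|^2$ in $[0,\infty]$, with the convention of the theorem. Taking $g=G$ and integrating gives \eqref{eq:ana}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ellipse}]
Suppose that the series in \eqref{eq:ana} is finite. Then for almost every pair $x<y$ of values of $X$, the restriction of $f$ to $[x,y]$ extends holomorphically to $\mathcal E_b(x,y)$. Choose such pairs with $x_n\to\inf S$ and $y_n\to\sup S$. For large indices the extensions agree on their convex overlaps, by the identity theorem.

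If $S$ is bounded, these ellipses eventually contain any given compact subset of $\mathcal E_b(x_-,x_+)$, so that $b\le b(f)$. If $S$ is unbounded, they eventually contain any given compact subset of $\C$. Indeed, $\mathcal E_b(x,y)$ contains all points at distance less than $(\sqrt{1+b^2}-1)(y-x)/2$ from $[x,y]$. This proves the second claim.

Now let $S$ be bounded and $b<b(f)$. Then $f'$ is bounded on $\mathcal E_b(x_-,x_+)$. By the triangle inequality this ellipse contains $\mathcal E_b(x,y)$ whenever $x_-\le x<y\le x_+$, so the right side of \eqref{eq:ana} is finite. The radius of convergence of $\sum kT_kz^{k-1}$ is therefore $b(f)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Theorem \ref{thm:spec} gives $T[q]=\sum_m\nu_mq(\lambda_m)$, and \eqref{eq:ineq} follows. These inequalities are exactly the homogeneous linear inequalities satisfied by all the vectors
\[
e_m=\big(\mathbb I[m=0],K_0(\lambda_m),\dots,K_{n-1}(\lambda_m)\big),\qquad m\ge0.
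\]
By the separation theorem, a point which satisfies all of them is a limit of finite sums $\sum y_me_m$ with $y_m\ge0$. Take $X$ uniform on $\{0,1\}$ and $f'=2\sum\sqrt{y_m}\,\varphi_m$. Then $\nu_m=y_m$, so $(\Var[f(X)],T_1,\dots,T_n)=\sum y_me_m$. For this $f$, each coordinate is the expectation of a polynomial in $(X_1,X_2)$. It remains to note that $\mathrm{Beta}(\varepsilon,\varepsilon)$ converges weakly to the law of $X$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
We have $\lambda=2K_1(\lambda)$ and $\lambda^2=12K_2(\lambda)+4K_1(\lambda)$. For the first bound take $q=(1-\lambda/\lambda_{r-1})(1-\lambda/\lambda_r)$, which is non-negative at every node. For the second take $q=(1-\theta\lambda)^2$ with $\theta=T_2/(2T_2+6T_3)$.
\end{proof}

The last two theorems rely on an approximation lemma.

\begin{lma}\label{lma:carl}
Let $(\sigma_j)_{j\ge0}$ be positive with $\sum_{j\ge1}j^{-1}\sigma_j^{-1/(2j)}=\infty$, and let $\varepsilon>0$. There is a polynomial $Q$ with $Q(0)=1$ such that
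\[
\sum_{m\ge1}y_m\lambda_mQ(\lambda_m)^2\le\varepsilon
\]
for every non-negative sequence $(y_m)$ which satisfies $\sum_my_mK_j(\lambda_m)\le\sigma_j$ for all $j\ge0$.
\end{lma}

\begin{proof}
For $m\ge1$ let $z_m=\lambda_m^{-1}\sup y_m$, the supremum being over all such sequences. It is positive and finite. Since $\sum_{m\ge1}1/\lambda_m=1$, we have $\sum_{m\ge1}z_mK_j(\lambda_m)\le\sigma_j$. Put $s_j=\sum_{m\ge1}z_m\lambda_m^j$. If $m<2j$ then $\lambda_m\le4j^2$. If $m\ge2j$ then $\lambda_m-\lambda_i\ge\frac34\lambda_m$ for all $i<j$. Hence, for $j\ge1$,
\[
s_j\le(4j^2)^j\sigma_0+(4/3)^jj!(j+1)!\,\sigma_j,\qquad\text{so}\qquad s_j^{1/(2j)}\le Cj\max\big(1,\sigma_j^{1/(2j)}\big)
\]
with $C$ independent of $j$.

We claim that $\sum s_j^{-1/(2j)}=\infty$. The sequence $(s_j/s_0)^{-1/(2j)}$ is non-increasing by H\"older's inequality. If the sum were finite, we would therefore have $js_j^{-1/(2j)}\to0$. The maximum above would then equal $\sigma_j^{1/(2j)}$ for large $j$, giving $j^{-1}\sigma_j^{-1/(2j)}\le Cs_j^{-1/(2j)}$. This contradicts the hypothesis.

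Next, $x^{j/(j+1)}\le2x+2^{-j}$ for $x\ge0$, as one sees by comparing $x$ with $2^{-j-1}$. Thus, for any positive sequence $(t_j)$,
\begin{equation}\label{eq:shift}
\sum_jt_j^{-1/j}=\infty\quad\Longrightarrow\quad\sum_jt_{j+1}^{-1/j}=\infty .
\end{equation}
Applying this twice gives $\sum s_{j+2}^{-1/(2j)}=\infty$. This is Carleman's condition for the symmetric measure
\[
\mu=\delta_0+\tfrac12\sum_{m\ge1}z_m\lambda_m^2\big(\delta_{\sqrt{\lambda_m}}+\delta_{-\sqrt{\lambda_m}}\big).
\]
By the theorems of Carleman and M. Riesz \cite{Ak65}, $\mu$ is determined by its moments and polynomials are dense in $L^2(\mu)$. Approximate the indicator of $\{0\}$ by polynomials, take even parts, and divide by the value at $0$, which tends to $1$. This yields $Q$ with $Q(0)=1$ and $\sum_{m\ge1}z_m\lambda_m^2Q(\lambda_m)^2\le\varepsilon$. As $y_m\le\lambda_mz_m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
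For the first claim let $F(z)=\sum_{k\ge1}T_kz^k$, and take $s>0$ below its radius of convergence. By \eqref{eq:spec} and \eqref{eq:gen}, $F'(z)=\sum_m\nu_mP_m(1+2z)$ for $|z|\le s$. By \eqref{eq:Pbound} this series converges uniformly in an ellipse with foci $-1$ and $0$. So $F$ extends holomorphically to that ellipse, and
\[
-F(-1)=\sum_m\nu_m\int_{-1}^0P_m(1+2z)\dd z=\nu_0=\Var[f(X)].
\]
Lindel\"of's theorem \cite[Theorem 32]{Ha49} states that $\sum_kk^{-\delta k}T_kz^k\to F(z)$ as $\delta\downarrow0$ in every domain, star-shaped about $0$, to which $F$ extends. We apply it at $z=-1$.

For the second claim, monotonicity is clear. If some $T_k$ vanishes, then $\nu_m=0$ for all large $m$, and the alternating bounds are eventually exact. Otherwise let $Q$ be given by Lemma \ref{lma:carl} with $\sigma_j=T_{j+1}$. Since $\lambda_m\ge2$ for $m\ge1$, the polynomials $Q^2$ and $(1-\lambda/2)Q^2$ are admissible for $\overline S_n$ and $\underline S_n$ respectively when $n$ is large. For both of them,
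\[
|T[q]-\nu_0|\le\sum_{m\ge1}\nu_m\lambda_mQ(\lambda_m)^2\le\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DC}]
Suppose first that $\sum M_k^{-1/k}=\infty$. Fix $n\ge1$ and let $\sigma_j=n^{4j+4}M_{j+1}^2/(2j)!$. Since $(2j)!\ge(2j/e)^{2j}$,
\[
j^{-1}\sigma_j^{-1/(2j)}\ge(2/e)\,n^{-4}M_{j+1}^{-1/j},
\]
and the sum over $j$ diverges by \eqref{eq:shift}. Let $Q_n$ be given by Lemma \ref{lma:carl} with $\varepsilon=1/n$. Define $k_n$ and the $a_{n,k}$ by
\[
(1-\lambda/2)Q_n(\lambda)^2=\sum_{k=1}^{k_n}a_{n,k}K_{k-1}(\lambda).
\]
They depend only on $M$.

Let $f$ satisfy \eqref{eq:class}, and put $\nu_m^{[n]}=\frac12\E[c_m(G)^2\,\mathbb I[|V|\le n]]$. By \eqref{eq:pathspec},
\[
\sum_m\nu_m^{[n]}K_j(\lambda_m)=T_{j+1}^{[n]}\le\frac{a^2(bn)^{2j+2}M_{j+1}^2}{(2j+2)!}<\infty .
\]
Therefore
\[
\nu_0^{[n]}-\sum_{k=1}^{k_n}a_{n,k}T_k^{[n]}=\sum_{m\ge1}\nu_m^{[n]}\Big(\frac{\lambda_m}2-1\Big)Q_n(\lambda_m)^2\ge0 .
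\]
For $n\ge b$ we have $T^{[n]}_{j+1}\le a^2\sigma_j$ for all $j$, so this difference is at most $a^2/n$. Finally $\nu_0^{[n]}\uparrow\Var[f(X)]$ by monotone convergence.

Now suppose that $\sum M_k^{-1/k}<\infty$. By the Denjoy--Carleman theorem, the class $C\{M\}$ on $\R$ contains a non-zero function with compact support. It is also an algebra, invariant under affine changes of variable; see \cite[Chapter 19]{Ru87} for these facts. Choose $\theta\in\R^d$ such that the support of $\theta\cdot X$ contains two distinct points $t_1,t_2$. By squaring and rescaling we find non-negative $\chi_1,\chi_2\in C\{M\}$ with disjoint supports and $\chi_i(t_i)>0$. The functions $u(x)=\chi_1(\theta\cdot x)$ and $v(x)=\chi_2(\theta\cdot x)$ belong to $C\{M\}$ and have disjoint supports, and
\[
\Var[(u-v)(X)]-\Var[(u+v)(X)]=4\,\E[u(X)]\,\E[v(X)]>0.\qedhere
\]
\end{proof}

\end{document}
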